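# Optimality of Treating Interference as Noise: Reading the Powers off the Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the single-antenna Gaussian interference channel, Yi and Caire used weighted matchings to describe the generalized degrees of freedom (GDoF) region achieved by treating interference as noise (TIN). They showed that this region is convex under a channel strength condition, and stated that TIN is optimal when a connectivity condition is added. We give short proofs of the first two results. The third depends on what the transmitters know. For constant channel coefficients it is false: we exhibit a three-user network that violates it for every choice of phases. Under finite precision channel knowledge it holds without the connectivity condition, as Chan, Wang and Jafar showed, and we give a simpler, self-contained proof. Every code defines an explicit potential that approximates the entropies of the received signals, and the values of this potential give a TIN power allocation that performs as well as the code.

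## I. Introduction

Controlling the transmit powers and treating interference as noise (TIN) requires only single-user codes and a coarse knowledge of the channel, so it is natural to ask when nothing better exists. Geng, Naderializadeh, Avestimehr and Jafar [2] proved that TIN achieves the whole GDoF region if each direct link is at least as strong, in dB, as the user's strongest incoming and outgoing interfering links together. This is known as the GNAJ condition.

Yi and Caire [1] recast TIN power control as an assignment problem. They described the TIN-achievable (TINA) region by matchings and proved it convex under a weaker strength condition. Their optimality theorem [1, Theorem 5] asserts that this condition, together with a connectivity condition, makes TIN optimal.

Chan, Wang and Jafar [3] later proved optimality under the strength condition alone, assuming finite precision channel state information at the transmitters (CSIT). Joudeh and Caire [4] extended this to cellular networks. These proofs first pass to a deterministic channel [5] and then apply the aligned images inequality of Davoodi and Jafar [6]. They sum the resulting bounds around cycles and compare them with a cycle description of the TINA region, which goes back to the potential graphs of [2].

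In this paper we show that these four steps can be replaced by one elementary entropy estimate and a direct choice of powers. The results relate to [1] as follows.

- The matching description and the convexity theorem [1, Theorems 3 and 4] are proved as stated, together with the minimal power allocation (Theorems 1 and 2).
- Under finite precision CSIT, the optimality theorem is proved without its connectivity condition (Theorem 3). The proof uses neither Theorem 1 nor Theorem 2.
- For constant coefficients, the setting in which the converse of [1] is argued, the optimality theorem is false (Theorem 4). Theorem 5 gives a valid replacement.

Section II sets up the model. Section III treats the TINA region and its optimality, and Section IV treats constant coefficients. The proofs are collected in the Appendix.

**Notation.** We write $\mathcal K=\{1,\dots,K\}$ with $K\ge2$, and $\mathrm j=\sqrt{-1}$. Logarithms are binary, and a maximum over the empty set is $-\infty$.

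## II. System Model

### A. Channel Model

Over a block of $n$ channel uses, receiver $j$ observes

$$Y_j(t)=\sum_{i=1}^K\sqrt{P^{\alpha_{ij}}}\,G_{ij}(t)X_i(t)+Z_j(t).\tag{1}$$

The strength levels $\alpha_{ij}\ge0$ are known to everyone, and the noise is i.i.d. $\mathcal{CN}(0,1)$. The messages are independent and uniform. The codeword $X_i$ is a function of message $i$ and satisfies $\frac1n\sum_t\mathbb E|X_i(t)|^2\le1$. The receivers know the collection $G$ of all coefficients. The GDoF region $\mathcal R^*$ consists of the limits $d_k=\lim_{P\to\infty}R_k/\log P$ of achievable rate tuples.

We distinguish two settings.

- **Constant coefficients** [1], [2]. Here $G_{ij}(t)=e^{\mathrm j\theta_{ij}}$ for fixed phases $\theta_{ij}$.
- **Finite precision CSIT** [3], [6]. Here $G$ is random and independent of the messages and the noise. There are constants $\Delta$ and $f$, independent of $P$ and $n$, such that $\Delta^{-1}\le|G_{ij}(t)|\le\Delta$, and any $m$ coefficients have a conditional density on $\mathbb C^m$ bounded by $f^m$ given the others.

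### B. Treating Interference as Noise

For a set $\mathcal S\subseteq\mathcal K$ of active users and power exponents $r\in\mathbb R^{\mathcal S}$, the interference level at receiver $j$ is

$$v_j(r)=\max\Big\{0,\ \max_{i\in\mathcal S\setminus\{j\}}(\alpha_{ij}+r_i)\Big\}.$$

Let $\mathcal P_{\mathcal S}$ be the set of $d\ge0$ that vanish outside $\mathcal S$ and satisfy, for some $r\le0$,

$$d_j\le\alpha_{jj}+r_j-v_j(r),\qquad j\in\mathcal S.\tag{2}$$

The TINA region is $\mathcal R^{\rm TINA}=\bigcup_{\mathcal S}\mathcal P_{\mathcal S}$. Gaussian codebooks with powers $P^{r_i}$ give user $j$ a signal to interference plus noise ratio of order $P^{\alpha_{jj}+r_j-v_j(r)}$. Hence $\mathcal R^{\rm TINA}\subseteq\mathcal R^*$ in both settings.

Put $\alpha'_{ij}=\alpha_{ij}$ for $i\ne j$, and $\alpha'_{jj}=0$. Let $w(\mathcal S)$ be the maximum weight of a matching between the transmitters and receivers of $\mathcal S$, with edge weights $\alpha'_{ij}$. The strength condition of [1] is

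$$\alpha_{kk}\ge\alpha_{ik}+\alpha_{kj}-\alpha'_{ij}\qquad\text{for all }k\text{ and all }i,j\ne k.\tag{C1}$$

Taking $i=j$ shows that $\alpha_{kk}\ge\alpha_{jk}$ and $\alpha_{kk}\ge\alpha_{kj}$. The connectivity condition is:

> **(C2)** For every $\mathcal S$ with $|\mathcal S|>2$, some maximum weight matching of $\mathcal S$ contains an edge $(i,j)$ with $\alpha_{ij}=0$.

The statement of [1, Theorem 5] is that (C1) and (C2) imply $\mathcal R^*=\mathcal R^{\rm TINA}=\mathcal P_{\mathcal K}$.

## III. The TIN Problem from an Entropic Perspective

### A. Power Allocation and the TINA Region

**Theorem 1.** *Let $d\ge0$ vanish outside $\mathcal S$. The following are equivalent.*

1. $d\in\mathcal P_{\mathcal S}$.
2. $\sum_{k\in\mathcal S'}d_k\le\sum_{k\in\mathcal S'}\alpha_{kk}-w(\mathcal S')$ *for every* $\mathcal S'\subseteq\mathcal S$.
3. $\sum_{l=1}^m d_{i_l}\le\sum_{l=1}^m(\alpha_{i_li_l}-\alpha'_{i_li_{l+1}})$ *for all distinct* $i_1,\dots,i_m\in\mathcal S$, *where* $m\ge1$ *and* $i_{m+1}=i_1$.

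*In that case, with $s_j=\alpha_{jj}-d_j$, the componentwise smallest solution of (2) is*

$$r_j^*=\max\Big\{\sum_{l=1}^{m-1}\alpha_{i_li_{l+1}}-\sum_{l=1}^m s_{i_l}\ :\ i_1,\dots,i_m\in\mathcal S\text{ distinct},\ i_m=j\Big\},\tag{3}$$

*and it satisfies (2) with equality.*

*Proof.* See Appendix A.

**Remark 1.** Formula (3) is the classical longest-path solution of a system of difference constraints, which also underlies [2], [7]. It is computed in $O(K^3)$ operations by iterating $r\leftarrow v(r)-s$ from $r=-s$.

The assignment program of [1, Theorem 2] minimizes $\sum_j(y_j+z_j)$ over $y,z\ge0$, subject to $y_i+z_j\ge\alpha_{ij}$ for $i\ne j$ and $y_j+z_j\ge s_j$. The pair $(-r^*,v(r^*))$ is feasible and makes the last constraints tight. They are therefore tight at every optimum, where $r=-y$ solves (2).

**Theorem 2.** *Under (C1), $\mathcal S_1\subseteq\mathcal S_2$ implies $\mathcal P_{\mathcal S_1}\subseteq\mathcal P_{\mathcal S_2}$. Hence $\mathcal R^{\rm TINA}=\mathcal P_{\mathcal K}$ is a convex polytope.*

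*Proof.* See Appendix B.

### B. Optimality under Finite Precision CSIT

Fix a code. Let $X=(X_i(t))$ be the array of transmitted symbols and let $\tilde X$ be an independent copy. For strength levels $\beta\in[0,\infty)^K$, define a kernel and the **potential** of the code by

$$\kappa_\beta(x)=\prod_{t=1}^n\frac1{1+\sum_iP^{\beta_i}|x_i(t)|^2},\qquad\Phi(\beta)=-\frac{\mathbb E_X\log\mathbb E_{\tilde X}\,\kappa_\beta(X-\tilde X)}{n\log P}.$$

If $c\ge0$ and $\beta_i\le\gamma_i+c$ for all $i$, then $\kappa_\beta\ge P^{-nc}\kappa_\gamma$, so

$$\Phi(\beta)\le\Phi(\gamma)+c.\tag{4}$$

Also $\kappa_\beta\le1$, and $\frac1n\sum_t\mathbb E|X_i(t)-\tilde X_i(t)|^2\le2$. Two applications of Jensen's inequality give $\Phi(\beta)\log P\le-\frac1n\mathbb E\log\kappa_\beta(X-\tilde X)\le\log(1+2\sum_iP^{\beta_i})$. Thus

$$0\le\Phi(\beta)\le\max_i\beta_i+\frac{\log(2K+1)}{\log P}.\tag{5}$$

The potential does not involve the channel coefficients, yet it determines the entropy at any receiver to first order.

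**Lemma 1.** *Assume finite precision CSIT. Fix $j$ and let $Y^\beta(t)=\sum_i\sqrt{P^{\beta_i}}G_{ij}(t)X_i(t)+Z_j(t)$. Then, as $P\to\infty$,*

$$\frac{h(Y^\beta\mid G)}{n\log P}=\Phi(\beta)+O\Big(\frac{\log\log P}{\log P}\Big),$$

*uniformly over all block lengths and codes.*

*Proof.* See Appendix C.

**Theorem 3.** *Under finite precision CSIT and (C1), $\mathcal R^*=\mathcal R^{\rm TINA}=\mathcal P_{\mathcal K}$.*

*Proof.* See Appendix D.

The proof shows that TIN with the power exponents $r_k=\Phi(\alpha_{1k},\dots,\alpha_{Kk})-\alpha_{kk}$ matches the given code. In words, each user chooses the power at which its own signal arrives at the entropy level that the code produced at its receiver.

**Remark 2.** Theorem 3 is due to [3]. The use of (C1) to compare the signal at one receiver with the interference at another also comes from [3], [4]. Lemma 1 and (4) together give a Gaussian form of the aligned images inequality [6].

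The lower bound in Lemma 1 uses the averaging argument of Kaufman [8], which is also at the heart of [5]. Two-sided kernel estimates for random projections are modeled on dimension profiles [9], and expressions of the same shape as $\Phi$ are used to bound mixture entropies in [10]. Our contribution is Lemma 1 in this form and the reading of $\Phi$ as a power allocation.

## IV. Constant Channel Coefficients

### A. A Counterexample

Some restriction on CSIT is needed in Theorem 3, even when (C2) holds.

**Theorem 4.** *The three-user network with strength levels*

$$(\alpha_{ij})=\begin{pmatrix}3&2&2\\0&3&2\\0&0&3\end{pmatrix}$$

*satisfies (C1) and (C2), and $d_1+d_2+d_3\le5$ on $\mathcal R^{\rm TINA}$. For constant coefficients with any phases, $(2-2\epsilon,2-2\epsilon,2-2\epsilon)\in\mathcal R^*$ for every $\epsilon\in(0,1)$. In particular, $\mathcal R^*\ne\mathcal R^{\rm TINA}$.*

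*Proof.* See Appendix E.

The scheme is layered lattice alignment, as in [11]. A related gain for cellular networks appears in [12]. When all phases are zero, our encoders use nothing beyond the strength levels.

**Remark 3.** The step that fails in [1] is the outer bound denoted there by $g_{\pi,k}$, which for this network reads $d_1+d_2+d_3\le5$. It replaces a term $\max\{\alpha_{12},\alpha_{22}-\alpha_{23}\}$ of the cyclic bound [13] by $\alpha_{22}-\alpha_{23}$. The GNAJ condition permits this replacement, but (C1) and (C2) do not.

**Remark 4.** The model of [1] gives the transmitters the strength levels. One could read this as requiring a single code to work for all constant phases, with the magnitudes known exactly. The converse in [1] makes no use of such a requirement. Neither Theorem 3 nor Theorem 4 covers that reading, and we do not settle it.

### B. A Corrected Optimality Condition

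The standard genie argument [2], [13], [14] applies when the GNAJ inequality holds along the matchings that matter.

**Theorem 5.** *Suppose that every $\mathcal S\subseteq\mathcal K$ has a permutation $\sigma$ with $\sum_{k\in\mathcal S}\alpha'_{k\sigma(k)}=w(\mathcal S)$ and*

$$\alpha_{kk}\ge\alpha'_{\sigma^{-1}(k)k}+\alpha'_{k\sigma(k)},\qquad k\in\mathcal S.\tag{6}$$

*Then, for constant coefficients with any phases, $\mathcal R^*=\mathcal R^{\rm TINA}=\mathcal P_{\mathcal K}$.*

*Proof.* See Appendix F.

**Example 1.** Consider

$$(\alpha_{ij})=\begin{pmatrix}11&3&7\\1&5&3\\3&1&11\end{pmatrix}.$$

Every transposition satisfies (6) strictly. On the full user set, the transposition $(1\,3)$ has weight $10$ and every other permutation has weight at most $9$. So Theorem 5 applies, although user 2 violates the GNAJ condition because $5<3+3$. All these inequalities persist under small perturbations. TIN is therefore optimal on an open set of strength levels outside the GNAJ regime, which confirms the qualitative conclusion of [1] that the regime can be enlarged. ◊

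## V. Conclusion

Under finite precision CSIT and the strength condition of Yi and Caire, any code can be converted into a TIN power allocation with the same GDoF. The conversion needs one kernel estimate and no combinatorial description of the TINA region. For constant coefficients, their connectivity condition does not prevent interference alignment, and (6) is a valid substitute.

## Appendix

### A. Proof of Theorem 1

*1 ⇒ 2.* Let $r\le0$ solve (2). Then $\alpha'_{ij}\le v_j(r)-r_i$ for all $i,j\in\mathcal S$, and both $v_j(r)$ and $-r_i$ are nonnegative. Summing over a maximum weight matching of $\mathcal S'$ gives

$$w(\mathcal S')\le\sum_{j\in\mathcal S'}(v_j(r)-r_j)\le\sum_{j\in\mathcal S'}s_j.$$

*2 ⇒ 3.* The edges $(i_l,i_{l+1})$ form a matching of $\{i_1,\dots,i_m\}$.

*3 ⇒ 1.* Call a sequence in $\mathcal S$ a walk if consecutive terms differ, and give it the value displayed in (3). By statement 3, deleting a cycle from a walk does not lower its value. So $r_j^*$ is the largest value of any walk ending at $j$. Such a walk is either $(j)$ or a walk ending at some $i\ne j$ followed by $j$. Hence $r_j^*=v_j(r^*)-s_j$, which is (2) with equality. Statement 3 and $\alpha'_{i_mi_1}\ge0$ give $r^*\le0$.

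Finally, any solution of (2) satisfies $r_j\ge-s_j$ and $r_j\ge r_i+\alpha_{ij}-s_j$ for $i\ne j$. Induction along a walk gives $r\ge r^*$. ∎

### B. Proof of Theorem 2

Let $r\le0$ solve (2) for $d\in\mathcal P_{\mathcal S}$, and let $k\notin\mathcal S$. Activate user $k$ with $r_k=v_k(r)-\alpha_{kk}$. Then (2) holds for $k$ with $d_k=0$, and $r_k\le0$ because $\alpha_{ik}\le\alpha_{kk}$. For $j\in\mathcal S$, (C1) gives

$$\alpha_{kj}+r_k=\max\Big\{\alpha_{kj}-\alpha_{kk},\ \max_{i\in\mathcal S}(\alpha_{ik}+\alpha_{kj}-\alpha_{kk}+r_i)\Big\}\le\max\Big\{0,\ \max_{i\in\mathcal S}(\alpha'_{ij}+r_i)\Big\}=v_j(r).$$

No interference level rises, so $d\in\mathcal P_{\mathcal S\cup\{k\}}$. By Theorem 1, $\mathcal P_{\mathcal K}$ is a polytope. ∎

### C. Proof of Lemma 1

Write $Y^\beta=LX+Z$, where the linear map $L$ depends on $G$. Put $H=h(Y^\beta\mid G)$ and $F=n\,\Phi(\beta)\log P$.

*Lower bound.* Given $G$, the output has density $y\mapsto\mathbb E_{\tilde X}\,\pi^{-n}e^{-\|y-L\tilde X\|^2}$. By Jensen's inequality in $(G,Z)$,

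$$H\ge-\mathbb E_X\log\mathbb E_{\tilde X}\mathbb E_{G,Z}\,e^{-\|L(X-\tilde X)+Z\|^2}.\tag{7}$$

Fix $x$ and $z$. Let $m_t=\max_iP^{\beta_i}|x_i(t)|^2$, attained at $i=i_t$. In the product $e^{-\|Lx+z\|^2}$, bound the factors with $m_t<1$ by $1$. For the remaining $t$, integrate over the coefficients $G_{i_tj}(t)$, conditionally on all the others. The density bound and the identity $\int_{\mathbb C}e^{-|ug+b|^2}dg=\pi/|u|^2$ give

$$\mathbb E_G\,e^{-\|Lx+z\|^2}\le\prod_{t:\,m_t\ge1}\frac{\pi f}{m_t}\le C^n\kappa_\beta(x),\qquad C=(K+1)\max\{1,\pi f\}.$$

The last step uses $1+\sum_iP^{\beta_i}|x_i(t)|^2\le(K+1)\max\{1,m_t\}$. Substituting in (7) yields $H\ge F-n\log C$.

*Upper bound.* For $\epsilon>0$, the function

$$\psi(y)=\prod_{t=1}^n\frac\epsilon\pi\,(1+|y(t)|^2)^{-1-\epsilon}$$

is a probability density on $\mathbb C^n$. So is $y\mapsto\mathbb E_{\tilde X}\psi(y-L\tilde X)$, for each $G$. Since entropy is at most cross-entropy,

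$$H\le-\mathbb E\log\mathbb E_{\tilde X}\,\psi\big(L(X-\tilde X)+Z\big).\tag{8}$$

Let $B_t=1+K\Delta^2+|Z(t)|^2$. For every $x$, the Cauchy–Schwarz inequality gives

$$1+|(Lx+Z)(t)|^2\le B_t\Big(1+\sum_iP^{\beta_i}|x_i(t)|^2\Big).$$

Hence $\psi(Lx+Z)\ge(\epsilon/\pi)^n\big(\kappa_\beta(x)/\prod_tB_t\big)^{1+\epsilon}$. Insert this in (8), and use $\mathbb E_{\tilde X}\kappa_\beta^{1+\epsilon}\ge(\mathbb E_{\tilde X}\kappa_\beta)^{1+\epsilon}$ and $\mathbb E\log B_t\le\log(2+K\Delta^2)$. We obtain

$$H\le(1+\epsilon)\big(F+n\log(2+K\Delta^2)\big)+n\log(\pi/\epsilon).$$

Take $\epsilon=1/\log P$. By (5), $\epsilon F=O(n)$, so $H\le F+O(n\log\log P)$. ∎

### D. Proof of Theorem 3

Since $\mathcal P_{\mathcal K}\subseteq\mathcal R^{\rm TINA}\subseteq\mathcal R^*$, it suffices to show that every $d\in\mathcal R^*$ lies in $\mathcal P_{\mathcal K}$. For each $P$, choose a code so that $R_j/\log P\to d_j$ and the error probabilities tend to zero as $P\to\infty$. Let $\Phi$ be its potential, and put $a_j=(\alpha_{ij})_{i\in\mathcal K}$ and $a'_j=(\alpha'_{ij})_{i\in\mathcal K}$.

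Let $Y'_j$ be the signal (1) with $\alpha_{jj}$ replaced by $0$. Given $X_j$ and $G$, it differs from $Y_j$ by a known shift. Therefore

$$I(X_j;Y_j\mid G)=h(Y_j\mid G)-h(Y'_j\mid G)+I(X_j;Y'_j\mid G).$$

The last term is at most $n\log(1+\Delta^2)$, because revealing the other inputs leaves a single-user channel with gain at most $\Delta$. Fano's inequality and Lemma 1 now give

$$d_j\le\Phi(a_j)-\Phi(a'_j)+o(1).\tag{9}$$

Set $r_k=\Phi(a_k)-\alpha_{kk}$ for all $k$. For $k\ne j$ and every $i$, we have

$$\alpha_{ik}\le\alpha'_{ij}+(\alpha_{kk}-\alpha_{kj}).$$

This is (C1) when $i\ne k$ and an identity when $i=k$. Since $\alpha_{kk}-\alpha_{kj}\ge0$, (4) gives $\alpha_{kj}+r_k\le\Phi(a'_j)$. Also $\Phi(a'_j)\ge0$, so $v_j(r)\le\Phi(a'_j)$, and (9) becomes

$$d_j\le\alpha_{jj}+r_j-v_j(r)+o(1).$$

By (5) and $\alpha_{ik}\le\alpha_{kk}$, we have $-\alpha_{kk}\le r_k\le o(1)$. Thus $r$ has a limit point as $P\to\infty$. This limit point is nonpositive and solves (2) with $\mathcal S=\mathcal K$. ∎

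### E. Proof of Theorem 4

The right side of (C1) is at most $2$ throughout, so (C1) holds. The matching $\{(1,2),(2,3),(3,1)\}$ has weight $4$, which is maximal because transmitter 3 contributes nothing. As $\alpha_{31}=0$, (C2) holds. Theorems 1 and 2 give $d_1+d_2+d_3\le9-4=5$ on $\mathcal R^{\rm TINA}$.

Put $Q=\sqrt P$, $\Lambda=Q^\epsilon\mathbb Z[\mathrm j]$ and $\mathcal A=\{a\in\Lambda:|a|\le Q/2\}$. Then $\log|\mathcal A|=(1-\epsilon)\log P+O(1)$. With all $A_i,B_i$ independent and uniform on $\mathcal A$, send

$$X_i=e^{-\mathrm j\theta_{i3}}\big(Q^{-1}A_i+Q^{-3}B_i\big),$$

which satisfies $|X_i|\le1$. The outputs take the form

$$Y_j=\omega_jQ^2A_j+\omega'_jQV_j+\omega_jB_j+N_j+Z_j.$$

Here $\omega_j,\omega'_j$ are known constants of modulus one, $|N_j|\le2$, and $(V_1,V_2,V_3)=(0,A_1,A_1+A_2)$. In particular, $V_j\in\Lambda$ and $|V_j|\le Q$.

The first three terms lie on lattices with minimum distances $Q^{2+\epsilon}$, $Q^{1+\epsilon}$ and $Q^\epsilon$. On the event $|Z_j|\le Q^\epsilon/4$, whose probability tends to one, the sums of the terms following them have moduli $O(Q^2)$, $O(Q)$ and at most $2+Q^\epsilon/4$, respectively. For large $P$, three successive roundings therefore recover $A_j$, $V_j$ and $B_j$.

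By Fano's inequality, $I(X_j;Y_j)\ge(2-2\epsilon-o(1))\log P$. Independent random codebooks drawn from these input distributions achieve the three rates $I(X_j;Y_j)$ simultaneously. For $\epsilon<1/6$, the sum GDoF exceeds $5$. ∎

### F. Proof of Theorem 5

Fix $\mathcal S$ and its permutation $\sigma$, and write $g_{ij}=\sqrt{P^{\alpha_{ij}}}e^{\mathrm j\theta_{ij}}$. For fixed points of $\sigma$, use the single-user bound $d_k\le\alpha_{kk}$.

For every other $k$, put $U_k=g_{k\sigma(k)}X_k+Z_{\sigma(k)}$ and $i=\sigma^{-1}(k)$. Reveal to receiver $k$ the signal $U_k$ and all inputs except $X_i$ and $X_k$. Its output reduces to $\bar Y_k=g_{kk}X_k+U_i$, so

$$I(X_k;Y_k)\le I(X_k;U_k,\bar Y_k)=h(U_k)-h(U_i)+h(\bar Y_k\mid U_k)-n\log\pi e.$$

By (6), the signal $\bar Y_k-(g_{kk}/g_{k\sigma(k)})U_k$ has average power at most

$$1+P^{\alpha_{ik}}+P^{\alpha_{kk}-\alpha_{k\sigma(k)}}\le3P^{\alpha_{kk}-\alpha_{k\sigma(k)}}.$$

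Hence $h(\bar Y_k\mid U_k)-n\log\pi e\le n(\alpha_{kk}-\alpha_{k\sigma(k)})\log P+n\log3$. On summing over $k$, the terms $h(U_k)-h(U_i)$ cancel. Fano's inequality then gives $\sum_{k\in\mathcal S}d_k\le\sum_{k\in\mathcal S}\alpha_{kk}-w(\mathcal S)$. By Theorem 1, $\mathcal R^*\subseteq\mathcal P_{\mathcal K}$. ∎

## References

[1] X. Yi and G. Caire, "Optimality of treating interference as noise: A combinatorial perspective," arXiv:1504.00041. Theorem numbers refer to the arXiv text.

[2] C. Geng, N. Naderializadeh, A. S. Avestimehr and S. A. Jafar, "On the optimality of treating interference as noise," arXiv:1305.4610.

[3] Y.-C. Chan, J. Wang and S. A. Jafar, "Towards an extremal network theory – Robust GDoF gain of transmitter cooperation over TIN," arXiv:1901.09885.

[4] H. Joudeh and G. Caire, "Optimality of treating inter-cell interference as noise under finite precision CSIT," arXiv:2001.05935.

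[5] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT," arXiv:1403.1541.

[6] A. G. Davoodi and S. A. Jafar, "Generalized degrees of freedom of the symmetric K-user interference channel under finite precision CSIT," arXiv:1601.06463.

[7] C. Geng and S. A. Jafar, "On the optimality of treating interference as noise: Compound interference networks," arXiv:1412.2711.

[8] R. Kaufman, "On Hausdorff dimension of projections," *Mathematika*, vol. 15, 1968.

[9] K. J. Falconer, "A capacity approach to box and packing dimensions of projections of sets and exceptional directions," arXiv:1901.11014.

[10] A. Kolchinsky and B. D. Tracey, "Estimating mixture entropy with pairwise distances," arXiv:1706.02419.

[11] S. A. Jafar and S. Vishwanath, "Generalized degrees of freedom of the symmetric Gaussian K user interference channel," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

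[12] H. Joudeh, X. Yi, B. Clerckx and G. Caire, "On the optimality of treating inter-cell interference as noise: Downlink cellular networks and uplink-downlink duality," arXiv:1909.12275.

[13] L. Zhou and W. Yu, "On the capacity of the K-user cyclic Gaussian interference channel," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[14] R. H. Etkin, D. N. C. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, vol. 54, 2008.
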